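\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cm}{\operatorname{cm}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\wcol}{\operatorname{wcol}}

\title{Merge-width and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimension of a poset is known to be bounded in terms of its height when its
cover graph is sparse, and in terms of its largest standard example when the
poset has bounded clique-width. We prove a common generalization: the dimension
of a poset is bounded in terms of its merge-width and its largest standard
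example. We also prove that in every class with almost linear neighborhood
complexity, the $n$-point posets excluding a fixed standard example have
dimension $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper relates the dimension of finite posets to merge-width, a parameter of
Dreier and Toru\'nczyk~\cite{DT} that covers both sparse and dense structures. A
poset containing the standard example $S_k$ has dimension at least $k$. Our main
result says that when merge-width is bounded, nothing else can make the dimension
large.

\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $w\ge1$ there is an integer $d(k,w)$ with the
following property. If a poset $P$ has radius-$16$ merge-width at most $w$ and
does not contain $S_{k+1}$, then $\dim(P)\le d(k,w)$.
\end{theorem}

Apart from the values of the bounds, this contains the theorem of Joret, Micek,
Milans, Trotter, Walczak and Wang on tree-width and height~\cite{JMMTWW}, its
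extensions to excluded minors and bounded expansion~\cite{Wal,MW,JMW}, and the
theorem of Joret, Micek, Pilipczuk and Walczak on clique-width~\cite{JMPW}. A
second result gives a weaker conclusion for a wider range of classes.

\begin{theorem}\label{thm:second}
Let $k\ge2$, and let $P$ be a poset on $n\ge2$ points that does not contain
$S_{k+1}$. If $P$ has alternation number at most $W$, then
\[\dim(P)\le(33\,kW\log_2n)^{4k}.\]
Consequently, in a class with almost linear neighborhood complexity, the
$n$-point posets not containing $S_{k+1}$ have dimension $O(n^\varepsilon)$ for
every $\varepsilon>0$.
\end{theorem}

Sections~\ref{sec:posets} and~\ref{sec:width} collect the definitions, first for
posets and then for the width parameters. Section~\ref{sec:background} describes
earlier work. The two theorems are proved in Sections~\ref{sec:proof}
and~\ref{sec:second}. Section~\ref{sec:consequences} draws two consequences, and
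Section~\ref{sec:questions} lists open problems.

\section{Posets and Dimension}\label{sec:posets}

All posets and graphs are finite. The \emph{height} of a poset $P$ is the size of
a largest chain. Its \emph{cover graph} joins $x$ and $y$ when $x<y$ and no point
lies strictly between them. We write $D[y]=\{x:x\le y\}$ and
$U[y]=\{x:x\ge y\}$.

The \emph{dimension} $\dim(P)$, introduced by Dushnik and Miller~\cite{DM}, is
the least positive number of linear orders whose intersection is $P$. For
$k\ge2$, the \emph{standard example} $S_k$ has points
$a_1,\dots,a_k,b_1,\dots,b_k$, and its only strict relations are $a_i<b_j$ for
$i\ne j$. Its dimension is $k$. We say that $P$ \emph{contains} $S_k$ if some
subset of $P$, with the inherited order, is isomorphic to $S_k$. A class of
posets is \emph{dim-bounded} if for every $k$ the members not containing $S_k$
have bounded dimension.

An \emph{alternating cycle} in $P$ is a cyclic sequence of $m\ge2$ incomparable
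pairs $(a_i,b_i)$ with $a_i\le b_{i+1}$ for all $i$. We use the following
consequence of a lemma of Trotter and Moore~\cite{TM}.

\begin{lemma}\label{lem:TM}
If the ordered incomparable pairs of $P$ can be colored with $d\ge1$ colors so
that no alternating cycle is monochromatic, then $\dim(P)\le d$.
\end{lemma}

\section{Merge-Width and Neighborhood Complexity}\label{sec:width}

A \emph{merge sequence} of $P$ is a sequence $(\cP_0,R_0),\dots,(\cP_m,R_m)$ such
that:
\begin{enumerate}
\item each $\cP_t$ is a partition of $P$, $\cP_0$ has one part, $\cP_{t+1}$
refines $\cP_t$, and $\cP_m$ consists of singletons;
\item $R_0\supseteq\dots\supseteq R_m$ are graphs with vertex set $P$;
\item for all parts $X,Y\in\cP_t$, possibly equal, the relation $x<y$ holds for
all or for none of the pairs $(x,y)\in X\times Y$ with $x\ne y$ and
$xy\notin R_t$.
\end{enumerate}
Its \emph{radius-$r$ width} is the largest number of parts of $\cP_{t+1}$ met by
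a ball of radius $r$ in $R_t$, over all $t<m$. The \emph{radius-$r$ merge-width}
of $P$ is the least radius-$r$ width of a merge sequence. This is the
merge-sequence form of the definition in~\cite{DT}, applied to the relation $<$
and with time running from coarse to fine. For graphs, replace $<$ by adjacency.
A class has \emph{bounded merge-width} if its radius-$r$ merge-width is bounded
for each $r$.

Dreier and Toru\'nczyk~\cite{DT} showed that classes of bounded expansion and
classes of bounded twin-width have bounded merge-width. The latter include all
classes of bounded clique-width. They also showed that bounded merge-width is
preserved by first-order transductions.

Given a linear order on a set, an \emph{alternation} of a subset $S$ is a pair of
consecutive elements exactly one of which is in $S$. The \emph{alternation
number} of $P$ is the least $W\ge1$ such that the points of $P$ can be ordered so
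that each $D[y]$ has at most $W$ alternations, and can also be ordered so that
each $U[y]$ has at most $W$ alternations. These orders need not extend $P$.

A class of posets has \emph{almost linear neighborhood complexity} if for every
$\varepsilon>0$ there is a constant $c$ such that, for every member $P$ and every
non-empty $X\subseteq P$, each of the families $\{D[y]\cap X:y\in P\}$ and
$\{U[y]\cap X:y\in P\}$ has at most $c|X|^{1+\varepsilon}$ members. The two
notions are connected by the following theorem of Chazelle and Welzl~\cite{CW},
stated here with a spare logarithm.

\begin{theorem}\label{thm:CW}
Fix $c$ and $\rho>1$. Let $\mathcal S$ be a family of at most $n$ subsets of an
$n$-element set. Suppose that, for every $m\ge1$, any $m$ members of $\mathcal S$
divide the elements into at most $cm^\rho$ classes according to membership. Then
the elements can be ordered so that every member of $\mathcal S$ has
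$O(n^{1-1/\rho}\log n)$ alternations.
\end{theorem}

\section{Background and Motivation}\label{sec:background}

Kelly~\cite{Kelly} showed that planar posets can contain arbitrarily large
standard examples. His posets have large height, and Streib and
Trotter~\cite{ST} proved that dimension is bounded in terms of height when the
cover graph is planar. The same conclusion was then obtained for cover graphs of
bounded tree-width~\cite{JMMTWW} and for cover graphs excluding a topological
minor~\cite{Wal,MW}. Joret, Micek and Wiechert~\cite{JMW} reached the following
form.

\begin{theorem}\label{thm:JMW}
Posets of bounded height whose cover graphs lie in a class of bounded expansion
have bounded dimension.
\end{theorem}

For nowhere dense classes of cover graphs and bounded height, Joret, Micek,
Ossona de Mendez and Wiechert~\cite{JMOW} proved the bound $O(n^\varepsilon)$.

The authors of~\cite{JMMTWW} conjectured that, for cover graphs of bounded
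tree-width, the restriction on height can be replaced by the exclusion of a
standard example. Joret, Micek, Pilipczuk and Walczak~\cite{JMPW} confirmed this
in a stronger form, using Colcombet's factorization theorem.

\begin{theorem}\label{thm:JMPW}
Posets of bounded clique-width are dim-bounded.
\end{theorem}

Neither of Theorems~\ref{thm:JMW} and~\ref{thm:JMPW} contains the other. Indeed,
posets of height two whose cover graphs have maximum degree three already have
unbounded twin-width~\cite{TwwII}. Merge-width is bounded in both settings, and
Theorem~\ref{thm:main} gives the two results a single proof.
Theorem~\ref{thm:second} is the corresponding dense counterpart of the bound
in~\cite{JMOW}.

Some structural hypothesis is needed in both of our theorems. Interval orders
exclude $S_2$ and have unbounded dimension~\cite{FHRT}. Hodor, Micek and
Trotter~\cite{HMT} recently showed that $n$-point posets excluding $S_3$ can have
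dimension $\Omega(n^{1/3}/\log n)$. They also gave upper bounds $O(n^\alpha)$,
with $\alpha<1$, for every excluded standard example.

Posets with planar cover graphs are dim-bounded, as proved by Blake, Hodor,
Micek, Seweryn and Trotter~\cite{BHMST}. Our results do not imply that theorem,
since these posets contain all two-dimensional posets as subposets.

The hypothesis of almost linear neighborhood complexity comes from finite model
theory. It was proved for monadically stable graph classes in~\cite{DEMMPT} and
conjectured there for all monadically dependent classes. To our knowledge, a
proof of that conjecture has been announced by Dreier, M\"ahlmann, McCarty,
Pilipczuk and Toru\'nczyk. Nothing below depends on it.

Several ideas in the proofs have earlier sources. Coloring pairs by signatures,
built on a greedy coloring of the underlying structure, follows~\cite{JMMTWW}.
Assembling a standard example from nested ``crosses'' is an idea
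from~\cite{JMPW}. Stopping a refinement as soon as a piece becomes simpler is the
method of the $\chi$-boundedness proofs for twin-width~\cite{TwwIII} and for
merge-width~\cite{BG}, and biclique decompositions also appear in~\cite{TwwIII}.
The random marking in Section~\ref{sec:second} is in the spirit of F\"uredi and
Kahn~\cite{FK}. The step specific to dimension is to confine an alternating cycle
of arbitrary length to a single piece. For Theorem~\ref{thm:main}, this is done
with the linear orders of Lemma~\ref{lem:orders}.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Preliminaries}

Let $\Gamma$ be a bipartite graph with sides $A$ and $B$. We call the vertices of
$A$ \emph{rows} and those of $B$ \emph{columns}, and we write $a\sim b$ for
adjacency. A \emph{non-edge} is a pair $(a,b)\in A\times B$ with $a\not\sim b$. A
\emph{non-neighbor} of a vertex always lies on the opposite side. A vertex is
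\emph{complete} to a set if it is adjacent to all its members.

A \emph{co-matching} is a family of non-edges $(a_i,b_i)$ with $a_i\sim b_j$ for
all $i\ne j$. An \emph{alternating cycle} is a cyclic sequence of $m\ge2$
non-edges $(a_i,b_i)$ with $a_i\sim b_{i+1}$ for all $i$. It is \emph{strict} if
$a_i\sim b_j$ only when $j=i+1$. In any set of non-edges, a shortest alternating
cycle is strict, since any further adjacency would close a shorter one.

For $M\subseteq A\cup B$, let $\cm(M)$ be the largest size of a co-matching in
$M$. Let $\delta(M)$ be the least number of colors needed to color the non-edges
in $M$ with no monochromatic alternating cycle. We write $\cm(\Gamma)$ and
$\delta(\Gamma)$ when $M=A\cup B$.

Merge sequences of $\Gamma$ are defined as in Section~\ref{sec:width}, with the
following changes: $\cP_0=\{A,B\}$, the edges of $R_t$ join rows to columns, and
for parts $X\subseteq A$ and $Y\subseteq B$ of $\cP_t$, the pairs in $X\times Y$
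outside $R_t$ are all edges or all non-edges.

The \emph{split} of a poset $P$, a construction due to Kimble~\cite{Kimble}, has
a copy of $P$ on each side, with $a\sim b$ if and only if $a\le b$. Part (2) of
the next lemma is known, see~\cite{BHP}.

\begin{lemma}\label{lem:split}
Let $\Gamma$ be the split of $P$.
\begin{enumerate}
\item $\dim(P)\le\max\{1,\delta(\Gamma)\}$.
\item If $k\ge2$ and $P$ does not contain $S_{k+1}$, then $\cm(\Gamma)\le k$.
\item If $P$ has a merge sequence of radius-$r$ width $w$, then $\Gamma$ has one
of radius-$r$ width at most $2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:TM}.

For (2), take a co-matching of size $k+1\ge3$, and let $i\ne j$. If $a_i\le a_j$
or $b_j\le b_i$, then $a_i\le b_i$, which is false. Also, $b_j\le a_i$ is
impossible for all $i$ and $j$, equal or not, since for $l\notin\{i,j\}$ it gives
$a_l\le b_j\le a_i\le b_l$. So these points form $S_{k+1}$.

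For (3), take a copy of each part on each side. Join the row $x$ to the column
$y$ at time $t$ when $x=y$ or $xy\in R_t$. Every ball in the new graph projects
into a ball of the same radius in $R_t$.
\end{proof}

\subsection{Biclique Sequences}

A \emph{biclique sequence} of $\Gamma$ is a sequence
$(X_1,Y_1),\dots,(X_m,Y_m)$ of pairs of non-empty sets $X_e\subseteq A$ and
$Y_e\subseteq B$ such that the edge set of $\Gamma$ is
$\bigcup_eX_e\times Y_e$. Put $Z_e=X_e\cup Y_e$. Let $G_e$ be the spanning
subgraph of $\Gamma$ with edge set $\bigcup_{f\ge e}X_f\times Y_f$, so that
$G_1\supseteq G_2\supseteq\cdots$. Two vertices are in the same \emph{$e$-atom}
if they are on the same side and belong to the same sets among $Z_1,\dots,Z_e$.
The \emph{width} of the sequence is the largest number of $e$-atoms met by a ball
of radius $13$ in $G_e$, over all $e$.

The next lemma is the first of two places where co-matchings are used.

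\begin{lemma}\label{lem:biclique}
If $\cm(\Gamma)\le k$ and $\Gamma$ has a merge sequence of radius-$16$ width at
most $w$, then $\Gamma$ has a biclique sequence of width at most
$\max\{4,(1+kw^2)^{13}w2^w\}$.
\end{lemma}

\begin{proof}
Put two vertices in the same class of $\cQ_t$ if they lie in the same part of
$\cP_t$ and have non-neighbors in the same parts of $\cP_t$. Then $\cQ_{t+1}$
refines $\cQ_t$, and $\cQ_0$ has at most four classes.

A \emph{$t$-zone} is the product of a row class and a column class of $\cQ_t$. It
is \emph{full} if it consists of edges. Let \emph{stage $t$} consist of the full
$t$-zones that are not contained in a full zone of an earlier partition. List all
these zones stage by stage. The last partition consists of singletons, so the
list is a biclique sequence.

If $(X_e,Y_e)$ belongs to stage $t$, then the $e$-atoms are unions of classes of
$\cQ_t$. This settles $t=0$. For $t\ge1$, we have $G_e\subseteq H$, where $H$
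consists of the edges of $\Gamma$ whose $(t-1)$-zone is not full. Write
$R=R_{t-1}$.

Consider an edge $uv$ of $H$ that is not in $R$. Let $X\ni u$ and $Y\ni v$ be
parts of $\cP_{t-1}$. All pairs between $X$ and $Y$ outside $R$ are edges, so all
non-edges between them are in $R$. The zone of $uv$ contains a non-edge. By the
definition of $\cQ_{t-1}$, it follows that $u$ has a non-neighbor in $Y$ and $v$
has a non-neighbor in $X$. In particular, both $X$ and $Y$ meet the $R$-ball of
radius $1$ around $u$.

For this pair $X,Y$, fix a maximal family of disjoint non-edges between $X$ and
$Y$ such that no edge of $R$ joins two distinct members. The family is a
co-matching, so it has at most $k$ members. By maximality, each end of each
non-edge between $X$ and $Y$ is within $R$-distance $3$ of the row of some
member. Thus $v$ lies in one of at most $k$ balls of radius $3$ in $R$, and these
balls depend only on $X$ and $Y$.

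It follows by induction on $j\le13$ that an $H$-ball of radius $j$ is covered by
at most $(1+kw^2)^j$ balls of radius $j+2$ in $R$. Indeed, to take one more step,
enlarge each ball by one, and add at most $k$ balls of radius $3$ for each of the
at most $w^2$ pairs of parts that meet the enlarged ball.

Finally, an $R$-ball of radius $15$ meets at most $w2^w$ classes of $\cQ_t$. To
see this, let $v$ lie in the ball. There are at most $w$ choices for the part of
$\cP_t$ containing $v$. For a part $Y\in\cP_t$ that misses the concentric ball of
radius $16$, no pair $vy$ with $y\in Y$ is in $R_t$. So the part of $v$
determines whether $v$ has a non-neighbor in $Y$. At most $w$ other parts $Y$
remain.
\end{proof}

By Lemmas~\ref{lem:split} and~\ref{lem:biclique}, Theorem~\ref{thm:main} reduces
to the following statement.

\begin{theorem}\label{thm:biclique}
If $\cm(\Gamma)\le k$ and $\Gamma$ has a biclique sequence of width at most $w$,
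then $\delta(\Gamma)$ is bounded in terms of $k$ and $w$.
\end{theorem}

Fix such a sequence for the rest of this section. We will use one observation
repeatedly.
\begin{itemize}
\item[$(*)$] Let $uv$ be an edge of $\Gamma$ that is not in $G_e$, and let $u'$
be in the $e$-atom of $u$. Then $u'v$ is an edge of $\Gamma$. If $uv\in G_f$ for
some $f\le e$, then also $u'v\in G_f$.
\end{itemize}
This holds because every biclique containing $uv$ has index less than $e$, and so
contains $u'v$ as well.

\subsection{Cells}

Fix a set $M\subseteq A\cup B$. Let $W_e$ be the set of vertices at distance at
most $2$ from $Z_e$ in $G_e$, and let $W_e^+$ be the set of vertices at distance
at most $6$ from $W_e$ in $G_e$. Any two vertices of $Z_e$ are at distance at
most $2$ in $G_e$. Hence any two vertices of $W_e$ are at distance at most $6$,
and $W_e^+$ lies in a ball of radius $10$.

A vertex is \emph{$e$-attached} if it has a $G_e$-neighbor in $Z_e$. It is
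\emph{$e$-crossed} if it is $e$-attached and has a $\Gamma$-neighbor in $M$ which
in turn has a non-neighbor in $M\cap Z_e$. Thus an $e$-attached row $a$ is
$e$-crossed when there are a row $x\in M\cap X_e$ and a column $y\in M$ with
$a\sim y$ and $x\not\sim y$.

Two vertices are in the same \emph{$e$-cell} if they are in the same $e$-atom
and, for every $f\le e$, they agree on being in $W_f$, on being $f$-attached and
on being $f$-crossed. The partitions into cells become finer as $e$ grows.

\begin{lemma}\label{lem:cells}
There is a constant $c$, depending only on $w$, such that $W_e^+$ meets at most
$c$ of the $e$-cells, for every $e$.
\end{lemma}

\begin{proof}
Fix $e$. Let $\tp_0(v)$ record the $e$-atom of $v$, whether $v\in M$, and the set
of $e$-atoms that contain a non-neighbor of $v$ belonging to $M$. Let
$\tp_{j+1}(v)$ consist of $\tp_j(v)$ and the set of values of $\tp_j$ on the
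$G_e$-neighbors of $v$.

Suppose that an $e$-atom $Q$ on the side opposite to $v$ contains no
$G_e$-neighbor of $v$. Then either a biclique of index less than $e$ joins the
whole atom of $v$ to $Q$, or $v$ has no neighbor in $Q$. Which case occurs
depends only on the two atoms. So $\tp_0$ takes at most $c_0=2w2^w$ values on a
$G_e$-ball of radius $12$. Hence $\tp_1$ takes at most $c_1=c_02^{c_0}$ values on
a ball of radius $11$, and $\tp_2$ takes at most $c=c_12^{c_1}$ values on a ball
of radius $10$.

It remains to show that $\tp_2(v)$ determines the $e$-cell of $v$. Let $f\le e$,
and recall that $Z_f$ is a union of $e$-atoms. Suppose that
$\tp_{j+1}(v)=\tp_{j+1}(v')$ and that $u$ is a neighbor of $v$ in $G_f$. Then
$v'$ has a neighbor $u'$ in $G_f$ with $\tp_j(u')=\tp_j(u)$. This follows from
the definition if $vu\in G_e$, and otherwise we may take $u'=u$ by $(*)$. The
same statement holds with $\Gamma$ in place of $G_f$.

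By induction, $\tp_j(v)$ determines whether $v$ is within distance $j$ of $Z_f$
in $G_f$. Also, $\tp_1(v)$ determines whether $v$ is $f$-attached. Finally,
$\tp_0(u)$ determines whether $u$ lies in $M$ and has a non-neighbor in
$M\cap Z_f$, so $\tp_1(v)$ determines whether $v$ is $f$-crossed.
\end{proof}

\subsection{Linear Orders on the Vertices}

Let $K=(6c+2)^{3c}$.

\begin{lemma}\label{lem:orders}
There is a family $\cL$ of at most $K$ linear orders on $A\cup B$ with the
following properties, for every index $f$.
\begin{enumerate}
\item Every $f$-cell contained in $W_f$ is an interval in each order of $\cL$.
\item Let $T$ be an $f$-cell contained in $W_f$, or a single vertex outside
$W_f$. Then some order of $\cL$ puts all of $T$ after all of $W_f\setminus T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a rooted tree. Its \emph{nodes} are the root $(0,A\cup B)$ and the
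pairs $(e,U)$ where $U$ is an $e$-cell contained in $W_e$. We call $e$ the
\emph{time} of the node $(e,U)$, and we say that the node \emph{contains} the
vertices of $U$. The parent of $(e,U)$ is the latest node of time less than $e$
that contains $U$. Attach each vertex as a leaf to the latest node containing it.
Since cells become finer with time, the leaves below $(e,U)$ are exactly the
vertices of $U$.

Next, color the nodes in order of time with colors $1,\dots,3c$. A non-root node
$\nu=(e,U)$ must avoid the colors already given to nodes of time $e$. For each
$v\in W_e^+\setminus U$, it must also avoid the colors of:
\begin{itemize}
\item the lowest ancestor $\alpha$ of $\nu$ that contains $v$;
\item the child of $\alpha$ containing $v$, if this child is a node of time less
than $e$.
\end{itemize}
These two nodes depend only on $\nu$ and the $e$-cell of $v$. By
Lemma~\ref{lem:cells}, at most $(c-1)+2c$ colors are forbidden, so the coloring
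exists. Give all leaves color $0$.

Fix an arbitrary order on the children of each node. A \emph{rule} consists of a
color $\gamma\in\{0,\dots,3c\}$ and a sign. To apply it at a node, first list the
children whose color is not $\gamma$, in the fixed order. Then list the children
of color $\gamma$, in the fixed order or its reverse according to the sign.
Assign a rule to each of the colors $1,\dots,3c$, apply at every node the rule of
its color, and read the leaves depth-first. Let $\cL$ consist of the at most $K$
orders obtained in this way. They satisfy (1).

Now fix $f$. Call a node \emph{relevant} if its time is at most $f$ and it
contains a vertex of $W_f$. If $\nu=(e,U)$ is a relevant non-root node, then
$W_f\subseteq W_e^+$. Indeed, $W_f$ meets $U\subseteq W_e$, and any two vertices
of $W_f$ are within distance $6$ in $G_f\subseteq G_e$. The coloring therefore
has two properties.
\begin{itemize}
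\item[(a)] Relevant siblings have different colors.
\item[(b)] Let $\nu$ be relevant, and let $\alpha$ be a proper ancestor of $\nu$
that has a relevant child off the path from the root to $\nu$. Then $\alpha$ and
$\nu$ have different colors.
\end{itemize}
For (a), siblings of equal time have different colors. Otherwise, let $\nu$ be
the later sibling and take $v\in W_f$ in the earlier one. For (b), take
$v\in W_f$ in the child off the path.

Regard $T$ as a node of time $f$ or as a leaf, and consider the path from the
root to $T$. Let $\alpha_1,\dots,\alpha_s$ be the proper ancestors of $T$ that
have a relevant child off this path. They are relevant, and by (b) their colors
are distinct. So we may choose their rules independently.

At $\alpha_j$, let $\gamma$ be the color of the child on the path. By (a), at
most one relevant child off the path has color $\gamma$. With the right sign, the
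rule with color $\gamma$ puts the child on the path after all the other relevant
children. Every vertex of $W_f\setminus T$ lies in a node of time $f$, and hence
below a relevant child, off the path, of some $\alpha_j$. So it precedes all of
$T$.
\end{proof}

\subsection{Signatures for Non-Edges}

A set $M'\subseteq M$ containing a non-edge is a \emph{block of $M$} if there is
an index $e$ such that the rows of $M'$ lie in one $e$-atom, the columns of $M'$
lie in one $e$-atom, and one of the following holds:
\begin{enumerate}
\item all columns of $M'$ are in $Y_e$ and all its rows are $e$-crossed;
\item all rows of $M'$ are in $X_e$ and all its columns are $e$-crossed.
\end{enumerate}
Here being crossed is understood with respect to $M$.

\begin{lemma}\label{lem:step}
If $d\ge1$ and $\delta(M')\le d$ for every block $M'$ of $M$, then
$\delta(M)\le(K+1)^2d$.
\end{lemma}

\begin{proof}
For each block, fix a coloring of its non-edges with colors $1,\dots,d$ and no
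monochromatic alternating cycle.

Let $(a,b)$ be a non-edge in $M$. Call an index $e$ \emph{decisive} for it if one
of $a,b$ lies in $Z_e$ and the other is either $e$-crossed or not $e$-attached.
Let $\tau=\tau(a,b)$ be the least decisive index, if there is one. Since $(a,b)$
is a non-edge, exactly one of its ends lies in $Z_\tau$. We assign a
\emph{signature} to $(a,b)$ as follows.
\begin{itemize}
\item[(0)] If there is no decisive index, the signature is $0$.
\item[(1)] Suppose that $b\in Y_\tau$ and $a$ is not $\tau$-attached. The
$\tau$-attached vertices lie in $W_\tau$ and outside the $\tau$-cell of $a$. By
Lemma~\ref{lem:orders}, some order ${\prec}\in\cL$ puts $a$ after all of them.
The signature is $(1,\prec)$.
\item[(2)] Suppose that $a\in X_\tau$ and $b$ is not $\tau$-attached. Choose
${\prec}\in\cL$ that puts $b$ after all $\tau$-attached vertices. The signature
is $(2,\prec)$.
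\item[(3)] Otherwise, one end is in $Z_\tau$ and the other is $\tau$-crossed. The
$\tau$-cells $U\ni a$ and $V\ni b$ lie in $W_\tau$, and $M\cap(U\cup V)$ is a
block. Choose ${\prec},{\prec'}\in\cL$ such that $\prec$ puts $U$ after
$W_\tau\setminus U$ and $\prec'$ puts $V$ after $W_\tau\setminus V$. The
signature is $(3,\prec,\prec',j)$, where $j$ is the color of $(a,b)$ in this
block.
\end{itemize}
In case (3), whether an index $e\le\tau$ is decisive depends only on $U$ and $V$.
So all non-edges of the block $M\cap(U\cup V)$ have the same $\tau$ and are
assigned to that same block.

There are at most $1+2K+K^2d\le(K+1)^2d$ signatures. Suppose that some
alternating cycle has constant signature, and take a shortest one, with pairs
$(a_i,b_i)$. It is strict, so $a_{i-1}\not\sim b_{i+1}$ for all $i$.

We claim that $\tau_i=\tau(a_i,b_i)$ is defined for every $i$, and that
\begin{equation}\label{eq:live}
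a_{i-1}b_i\in G_{\tau_i}\qquad\text{and}\qquad a_ib_{i+1}\in G_{\tau_i}.
\end{equation}
Choose $e$ with $(a_{i-1},b_i)\in X_e\times Y_e$. If $a_i$ is $e$-attached, then
it is $e$-crossed, because $a_i\sim b_{i+1}$ and $a_{i-1}\not\sim b_{i+1}$.
Either way $e$ is decisive for $(a_i,b_i)$. So $\tau_i\le e$, which gives the
first statement in~\eqref{eq:live}. The second is symmetric.

The common signature is therefore not $0$. If it is $(1,\prec)$, then $a_{i-1}$
is $\tau_i$-attached by~\eqref{eq:live}. Hence $a_{i-1}\prec a_i$ for every $i$,
which is impossible around a cycle. If it is $(2,\prec)$, we get
$b_{i+1}\prec b_i$ for every $i$, which is also impossible.

So the signature is $(3,\prec,\prec',j)$. Let $U_i$ and $V_i$ be the
$\tau_i$-cells of $a_i$ and $b_i$. Both $a_i$ and $b_i$ are within distance $1$
of $Z_{\tau_i}$ in $G_{\tau_i}$. By~\eqref{eq:live}, $a_{i-1}$ and $b_{i+1}$ lie
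in $W_{\tau_i}$. Thus for each $i$, either $a_{i-1}\in U_i$ or $a_{i-1}$ precedes
all of $U_i$ in $\prec$.

The sets $U_i$ are intervals of $\prec$, and any two are nested or disjoint. Let
$U_i^*$ be the maximal one among them that contains $U_i$. Since
$a_{i-1}\in U_{i-1}^*$, the interval $U_{i-1}^*$ equals or precedes $U_i^*$.
Going around the cycle shows that all the $U_i^*$ are equal.

Choose $l$ with $\tau_l$ least. A cell cannot be properly contained in a later
cell, so $U_l=U_l^*$. Hence all the rows $a_i$ lie in $U_l$. The same argument
with $\prec'$, going around the cycle in the other direction, shows that all the
columns $b_i$ lie in $V_l$. So the whole cycle lies in the block
$M\cap(U_l\cup V_l)$, and all its pairs have color $j$ there. This contradicts
the choice of the coloring of that block.
\end{proof}

\subsection{Nested Blocks}

It remains to bound the depth of the recursion in Lemma~\ref{lem:step}.

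\begin{lemma}\label{lem:depth}
Let $L=2w+1$, and let $M_0\supseteq M_1\supseteq\dots\supseteq M_L$, where each
$M_i$ with $i\ge1$ is a block of $M_{i-1}$. Then $\cm(M_0)\ge\cm(M_L)+1$.
\end{lemma}

\begin{proof}
Let $e_i$ be an index witnessing that $M_i$ is a block of $M_{i-1}$. By symmetry,
we may assume that there is a set $J$ of $w+1$ values of $i$ for which the
columns of $M_i$ are in $Y_{e_i}$ and its rows are $e_i$-crossed with respect to
$M_{i-1}$. Put $e=\max_{i\in J}e_i$. The rows of $M_L$ lie in a single $e$-atom.

Fix a row $a\in M_L$. For each $i\in J$, choose a row
$x_i\in M_{i-1}\cap X_{e_i}$ and a column $y_i\in M_{i-1}$ with $a\sim y_i$ and
$x_i\not\sim y_i$. Then $y_i\notin Y_{e_i}$. On the other hand, for $j\in J$ with
$j>i$, the column $y_j$ belongs to $M_i$ and hence to $Y_{e_i}$. So the $w+1$
columns $y_i$ lie in distinct $e$-atoms.

The $G_e$-neighbors of $a$ meet at most $w$ atoms, so $ay_i\notin G_e$ for some
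$i\in J$. By $(*)$, $y_i$ is complete to the rows of $M_L$. Moreover, $x_i$ is
complete to $Y_{e_i}$, which contains the columns of $M_L$. Therefore the
non-edge $(x_i,y_i)$ extends every co-matching in $M_L$.
\end{proof}

Every block contains a co-matching of size $1$, and $\cm(\Gamma)\le k$. By
Lemma~\ref{lem:depth}, starting from $A\cup B$ we can pass to a block fewer than
$k(2w+1)$ times in succession. Induction using Lemma~\ref{lem:step} now gives
\[\delta(\Gamma)\le(K+1)^{2k(2w+1)}.\]
This proves Theorem~\ref{thm:biclique}, and with it Theorem~\ref{thm:main}.

\section{Proof of the Second Theorem}\label{sec:second}

Let $\Gamma$ be the split of $P$, so that $\cm(\Gamma)\le k$. Order the rows so
that the neighborhood of every column has at most $W$ alternations, and order the
columns likewise. A vertex is \emph{mixed} on a set if it has both a neighbor and
a non-neighbor there. Put
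\[h=\lceil2\log_2n\rceil\qquad\text{and}\qquad\Lambda=128\,hW^2(8hW+k)^2.\]

\begin{lemma}\label{lem:fraction}
Let $1\le s\le k$, let $\cm(M)\le s$, and let $I$ be a set of non-edges in $M$.
Then $I$ has a subset of size at least $|I|/\Lambda^{s-1}$ with no alternating
cycle.
\end{lemma}

\begin{proof}
We use induction on $s$. In a strict alternating cycle, the pairs $(a_2,b_2)$ and
$(a_1,b_3)$ form a co-matching. So for $s=1$ there are no alternating cycles. Let
$s\ge2$ and $N=|I|\ge2$, and put $g=\lceil\log_2N\rceil\le h$.

List $I$ twice, once sorted by rows and once sorted by columns. For
$0\le\ell\le g$, cut each list into consecutive \emph{segments of level $\ell$}
of length $2^{g-\ell}$, the last one possibly shorter. Each list has at most
$2^\ell$ such segments, each of length less than $2N/2^\ell$. When discussing
adjacency, a segment of the first list stands for the set of its rows, and a
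segment of the second list for the set of its columns. Every vertex is mixed on
at most $W$ segments of a given level.

The \emph{zone} of a pair at level $\ell$ is $(U,V)$, where $U$ and $V$ are its
row segment and its column segment. The \emph{rank} of the zone is
$\cm(U\cup V)$. Zones of level $g$ have rank $1$. If the zone of level $0$ has
rank less than $s$, we are done by induction. Otherwise, each pair has a last
level, less than $g$, at which its zone has rank $s$. Keep at least $N/h$ pairs
for which this level is the same, say $\ell$. From now on, segments and zones
have level $\ell$ unless stated otherwise. We discard pairs in four steps.

\emph{Step 1.} Call a segment $U$ \emph{bad} if more than $8hW$ segments of the
other list consist entirely of vertices mixed on $U$. Each segment of the other
list is counted for at most $W$ choices of $U$. So each list has at most
$2^\ell/(8h)$ bad segments, and they contain at most $N/(4h)$ pairs. Discard all
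pairs that lie in a bad segment. At least $N/(2h)$ pairs remain.

\emph{Step 2.} Mark each segment independently with probability $p=1/(2W)$. Keep
a pair if both of its own segments are marked and neither of its ends is mixed on
any other marked segment. This has probability at least
$p^2(1-p)^{2W}\ge1/(16W^2)$. Fix a marking that keeps at least this fraction of
the pairs. Let $(a,b)$ and $(a',b')$ be kept pairs with zones $(U,V)$ and
$(U',V')$. Then:
\begin{itemize}
\item[$(\dagger)$] If $V\ne V'$ and $a$ has a neighbor in $V'$, then $a$ is
complete to $V'$. If $U\ne U'$ and $b'$ has a neighbor in $U$, then $b'$ is
complete to $U$.
\end{itemize}

\emph{Step 3.} For a row segment $U$, call $V$ \emph{special for $U$} if the zone
$(U,V)$ has a kept pair and every column of $V$ has a neighbor in $U$. By Step 1,
at most $8hW$ special segments consist entirely of columns mixed on $U$. Each
other special segment has a column complete to $U$. By $(\dagger)$, choosing one
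kept pair from each of the corresponding zones gives a co-matching, so there are
at most $k$ of them.

For each $U$, retain the special segment whose zone has the most kept pairs, and
discard the pairs in the zones of its other special segments. Then do the same
with rows and columns interchanged. This loses a factor of at most $(8hW+k)^2$.

\emph{Step 4.} The pairs in one zone fall into at most four zones of level
$\ell+1$, each of rank less than $s$. Retain the one with the most pairs, and
apply the induction hypothesis to its pairs.

At least $N/\Lambda^{s-1}$ pairs remain. Suppose that they contain an alternating
cycle, and take a strict one. By Step 4, it does not lie in a single zone. Divide
it cyclically into maximal runs of consecutive pairs with the same zone. Each
transition from one run to the next changes the row segment, the column segment,
or both.

Consider a run with zone $(U,V)$. Let $x$ be the row of the pair preceding it and
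$y$ the column of the pair following it. By strictness, $x\not\sim y$. Suppose
that the transition into the run changes the column segment and the transition
out of it changes the row segment. By $(\dagger)$, $x$ is complete to $V$ and $y$
is complete to $U$. Then $(x,y)$ extends a co-matching of size $s$ in $U\cup V$,
contrary to $\cm(M)\le s$.

Hence a transition that changes the column segment is followed by one that
changes only the column segment. So either all pairs of the cycle have the same
row segment, or all have the same column segment. In the first case, call this
segment $U$. The cycle uses at least two column segments, and by $(\dagger)$, for
each of them some row of $U$ is complete to it. So they are all special for $U$,
contrary to Step 3. The second case is symmetric.
\end{proof}

The graph $\Gamma$ has at most $n^2$ non-edges. Removing sets given by
Lemma~\ref{lem:fraction} one after another, and using
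$\Lambda\le(11\,kWh)^4$ and $h\le3\log_2n$, we obtain
\[\delta(\Gamma)\le\Lambda^{k-1}\ln(n^2)+1\le(11\,kWh)^{4k}
\le(33\,kW\log_2n)^{4k}.\]
Lemma~\ref{lem:split} gives the first statement of Theorem~\ref{thm:second}.

For the second statement, fix $\eta>0$. Apply Theorem~\ref{thm:CW} with
$\rho=1+\eta$ to the sets $D[y]$, and then to the sets $U[y]$. This gives
$W=O(n^\eta\log n)$. Taking $\eta<\varepsilon/(4k)$ completes the proof.

\section{Two Consequences}\label{sec:consequences}

Theorem~\ref{thm:JMPW} follows from Theorem~\ref{thm:main}, because bounded
clique-width implies bounded merge-width. Theorem~\ref{thm:JMW}, and hence the
bound in terms of tree-width and height, can be read off directly from
Theorem~\ref{thm:biclique}, as we now show.

Given an ordering of the vertices of a graph, $z$ is \emph{weakly $r$-reachable}
from $v$ if $z$ is the earliest vertex of some path of length at most $r$ from
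$v$ to $z$. The number $\wcol_r$ is the minimum, over all orderings, of the
largest number of vertices weakly $r$-reachable from a single vertex. By a
theorem of Zhu~\cite{Zhu}, it is bounded for each $r$ on every class of bounded
expansion.

\begin{corollary}
The dimension of a poset of height at most $h$ is bounded in terms of
$q=\wcol_{14(h-1)}$ of its cover graph.
\end{corollary}

\begin{proof}
Let $z_1,\dots,z_n$ be an ordering witnessing $q$. Let $X_e$ consist of the
points $a\le z_e$ that are joined to $z_e$ by a chain of covers on which $z_e$ is
earliest. Define $Y_e$ dually. This is a biclique sequence of the split, as one
sees by taking the earliest point on a chain of covers from $a$ to $b$.

An edge of $G_e$ corresponds to a path of length at most $h-1$ that uses only
$z_e,\dots,z_n$. So if $u$ is within distance $13$ of $v$ in $G_e$ and $u\in Z_f$
with $f\le e$, then $z_f$ is weakly $14(h-1)$-reachable from $v$. The width is
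therefore at most $2^{q+1}$.

For a co-matching, the sets $\{e:a_i\in X_e\}$ and $\{e:b_j\in Y_e\}$ have size
at most $q$, and they are disjoint exactly when $i=j$. By Bollob\'as's set-pair
inequality~\cite{Bol}, the co-matching has size at most $\binom{2q}{q}$. Now
apply Theorem~\ref{thm:biclique} and Lemma~\ref{lem:split}.
\end{proof}

Lemma~\ref{lem:biclique} and Theorem~\ref{thm:biclique} do not use transitivity,
so they also apply to graphs. The \emph{boxicity} of a graph $G$ is the least
number of interval graphs whose intersection is $G$. Let $\Gamma_G$ have a copy
of $V(G)$ on each side, with $a\sim b$ when $a=b$ or $ab\in E(G)$.

\begin{corollary}
A class of graphs of bounded merge-width has bounded boxicity if and only if
$\cm(\Gamma_G)$ is bounded on the class.
\end{corollary}

\begin{proof}
An interval supergraph of $G$ can separate at most two pairs of a co-matching,
one with $a_i$ to the left of $b_i$ and one with $a_i$ to the right. So the
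boxicity is at least $\cm(\Gamma_G)/2$.

Conversely, suppose that $\cm(\Gamma_G)$ is bounded. A merge sequence of $G$
gives one of $\Gamma_G$ as in Lemma~\ref{lem:split}, so $\delta(\Gamma_G)$ is
bounded. For each color class of a coloring witnessing this, direct the edges of
$\Gamma_G$ from rows to columns and the non-edges of the class from columns to
rows. The resulting digraph is acyclic. In a topological order, represent $v$ by
the interval from its row copy to its column copy. This gives an interval
supergraph of $G$ that separates every pair in the color class.
\end{proof}

\section{Questions and Problems}\label{sec:questions}

Our bound on $d(k,w)$ is a tower of exponentials of fixed height. It is much
weaker than the bounds known for sparse cover graphs~\cite{JMOW}, and we have
made no attempt to optimize it or the radius $16$.

\begin{question}
What is the least $r$ such that posets of bounded radius-$r$ merge-width are
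dim-bounded?
\end{question}

Classes of bounded merge-width have linear neighborhood complexity~\cite{BG}.
The following question therefore lies between our two theorems.

\begin{question}
Is every class of posets with linear neighborhood complexity dim-bounded?
\end{question}

In Theorem~\ref{thm:second}, the exponent of $W$ grows with $k$. A bound linear
in $W$, combined with Theorem~\ref{thm:CW}, would improve the exponents obtained
in~\cite{HMT} for posets excluding a standard example.

\begin{question}
For fixed $k$, is the dimension of an $n$-point poset that excludes $S_{k+1}$ and
has alternation number $W$ at most $W(\log n)^{O(1)}$?
\end{question}

\end{document}
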